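\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand\R{{\mathbf{R}}}
\newcommand\Z{{\mathbf{Z}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\renewcommand\O{{\mathbf{O}}}
\newcommand\rank{{\operatorname{rank}}}
\newcommand\ep{\varepsilon}
\newcommand\Ba{{\mathbf a}}
\newcommand\Bb{{\mathbf b}}
\newcommand\Be{{\mathbf e}}
\newcommand\Bg{{\mathbf g}}
\newcommand\Bh{{\mathbf h}}
\newcommand\Bu{{\mathbf u}}
\newcommand\Bv{{\mathbf v}}
\newcommand\Bw{{\mathbf w}}
\newcommand\Bx{{\mathbf x}}
\newcommand\By{{\mathbf y}}
\newcommand\Bz{{\mathbf z}}
\newcommand\CC{{\mathcal C}}
\newcommand\CF{{\mathcal F}}
\newcommand\col{{\mathbf{c}}}
\newcommand\row{{\mathbf{r}}}
\newcommand\0{{\mathbf{0}}}

\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
  \newtheorem{lemma}[subsection]{Lemma}
  \newtheorem{corollary}[subsection]{Corollary}
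  \newtheorem{question}[subsection]{Question}
  \newtheorem{example}[subsection]{Example}
  \newtheorem{claim}[subsection]{Claim}
\theoremstyle{definition}
  \newtheorem{definition}[subsection]{Definition}

\begin{document}

\title{Near invariance of the hypercube: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aaronson and Nguyen proved that an orthogonal matrix which keeps an $n^{-C}$ fraction of $\CC_n=\{-1,1\}^n$ inside $\CC_n$ is close to a signed permutation matrix. We give a short, self-contained proof that uses linear algebra and one application of H\"older's inequality. It determines the number of exceptional rows up to an absolute constant factor, and in particular gives the $O(\log n)$ bound that they asked for. We also reprove their two structure theorems, for general and for orthogonal matrices.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

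Let $M=(m_{ij})$ be a real $n\times n$ matrix, and let $\Bx$ be a uniformly random point of the hypercube $\CC_n=\{-1,1\}^n$. The \emph{exact score function} of $M$ is
$$s_0(M):=\P_{\Bx\in\CC_n}(M\Bx\in\CC_n).$$
Aaronson and Nguyen \cite{AN} introduced it as a model for a problem from linear optics, that of describing the contractions with large permanent \cite{AH}. Signed permutation matrices have $s_0=1$, which suggests the following question.

\begin{question}
If $M$ is orthogonal and $s_0(M)$ is not too small, how far can $M$ be from a signed permutation matrix?
\end{question}

The answer given in \cite[Theorem 1.4]{AN} is as follows.

\begin{theorem}[Aaronson--Nguyen]\label{theorem:AN}
Fix $C>0$ and $0<\ep<1$. If $M\in\O(n)$ and $s_0(M)\ge n^{-C}$, then, with $O(n^{1-\ep})$ exceptions, each row of $M$ has an entry of absolute value at least $1-O(n^{-1+\ep})$.
\end{theorem}

We give a short proof of a more precise statement.

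\begin{theorem}[Main application]\label{theorem:rows}
Let $M\in\O(n)$ with $s_0(M)>0$, and let $k\ge2$ be an integer. The number of rows of $M$ with no entry of absolute value at least $1-1/k$ is at most
$$5k\left(1+56\,\frac{\log(1/s_0(M))}{\log k}\right).$$
\end{theorem}

For $k\ge4$ the large entry of a row is unique, since the rows are unit vectors. Two choices of $k$ are of interest when $s_0(M)\ge n^{-C}$ and $n\ge2$.

First, $k=\lceil n^{1-\ep}\rceil$ gives Theorem \ref{theorem:AN}, with at most $10(1+56C/(1-\ep))\,n^{1-\ep}$ exceptional rows. The constants in the method of \cite{AN} are triply exponential. Second, a fixed $k$ leaves $O(\log n)$ exceptional rows, which is the bound asked for in the first open problem of \cite[Section 8]{AN}. Example \ref{example:blocks} shows that Theorem \ref{theorem:rows} is sharp up to a constant factor.

Let us compare with earlier arguments. The proof in \cite{AN} applies the inverse Littlewood--Offord theorem of Nguyen and Vu \cite{NgV} to many small groups of rows and glues the resulting structures together. It then derives a normal form for orthogonal matrices and concludes with a trace estimate. Berkowitz and Devlin \cite{BD} took an analytic route, through the inequalities of Talagrand and Bonami and a refined Khintchine inequality. Their bound for real permanents is proved by estimating $\E(\|M\Bx\|_1/n)^n$, which is at least $s_0(M)$. It therefore gives $\sum_i(1-\max_j|m_{ij}|)=O(\log^2n)$, and hence Theorem \ref{theorem:AN} with a loss of $\log^2 n$ in the number of exceptional rows. The possible sizes of the intersection of a cube with a linear subspace, in particular the largest ones, were studied in \cite{MW,GJ}.

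Our proof handles all rows at once, by choosing a largest set of rows that carries \emph{two} disjoint invertible square submatrices. Two submatrices are enough to force an exponentially small score, so the set has size $O(\log(1/s_0))$. On the other hand, maximality forces every other row to reduce to a single entry. No inverse theorem or concentration inequality is needed.

\section{Description of matrices with large score function}\label{section:statements}

We begin with the example that governs Theorem \ref{theorem:rows}. Its building block appears in \cite[Example 2.9]{AN}.

\begin{example}\label{example:blocks}
Let $k\ge4$ be even. The reflection $I_k-\frac2k\mathbf{1}\mathbf{1}^\top$ fixes every vector whose coordinates sum to zero, so its score is at least $\binom{k}{k/2}2^{-k}\ge1/k$. All its entries are smaller than $1-1/k$ in absolute value. The direct sum of $d\ge1$ such blocks and an identity matrix thus has $s_0\ge k^{-d}$ and $dk$ exceptional rows. Theorem \ref{theorem:rows} allows at most $285\,dk$.
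\end{example}

In this example $M$ agrees with the identity on a large part of the cube. Our main result says that something similar happens for every matrix.

\begin{definition}
Let $\CF$ be the class of matrices with entries in $\{-1,0,1\}$ and at most one non-zero entry per row. The \emph{concentration probability} of a real matrix $L$ with $n$ columns is
$$\rho(L):=\max_{\Ba}\ \P_{\Bx\in\CC_n}(L\Bx=\Ba).$$
\end{definition}

\begin{theorem}[Reduction to a single linear system, main result]\label{theorem:reduction}
For every real $n\times n$ matrix $M$ there is an $n\times n$ matrix $F\in\CF$ such that
$$\rho(M-F)\ge s_0(M)^{28}.$$
In particular, if $s_0(M)>0$ then $\rank(M-F)=O(\log(1/s_0(M)))$.
\end{theorem}

This also leads to the two structure theorems of \cite{AN}, which are phrased in terms of progressions.

\begin{definition}
A \emph{symmetric generalized arithmetic progression} (GAP) of rank $r$ with generators $\Bg_1,\dots,\Bg_r$ is a set
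$$Q=\{k_1\Bg_1+\dots+k_r\Bg_r:\ k_i\in\Z,\ |k_i|\le K_i\}.$$
It is \emph{proper} if different tuples $(k_1,\dots,k_r)$ give different sums.
\end{definition}

The next statement contains \cite[Theorem 2.6]{AN}. In that version $O(n^{1-\ep})$ rows are discarded as well.

\begin{theorem}[General matrices]\label{theorem:general}
Fix $C>0$ and $0<\ep<1$, and let $M$ be a real $n\times n$ matrix with $s_0(M)\ge n^{-C}$. Then $M$ has an $n\times n_2$ submatrix $M'=M''+F'$, with $n_2=n-O(n^{1-\ep})$, such that $F'\in\CF$ and the columns of $M''$ lie in a proper symmetric GAP of rank $r=O(1)$ and size $n^{O(1)}$.
\end{theorem}

For orthogonal matrices we recover \cite[Theorem 2.10]{AN}. As in the proof given there, the columns of $M'$ may be listed in any order.

\begin{theorem}[Orthogonal matrices]\label{theorem:orthogonal}
If moreover $M\in\O(n)$, then the decomposition in Theorem \ref{theorem:general} can be chosen so that, after permuting rows, the first $n_2$ rows of $M'$ form the matrix
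$$\begin{pmatrix}U&UD^\top\\ DU&DUD^\top\end{pmatrix}+\Sigma.$$
Here $U$ is $r\times r$, $D$ is $(n_2-r)\times r$, and $\Sigma$ is diagonal with diagonal entries $\pm1$.
\end{theorem}

Theorem \ref{theorem:general} is an immediate consequence of Theorem \ref{theorem:reduction} and the inverse Littlewood--Offord theorem of Tao and Vu \cite{TV}. We need only a crude form of the latter, and we include a proof of it, so that no result is quoted without proof.

{\bf Notation.} We write $\row_i(M)$ and $\col_j(M)$ for the rows and columns of $M$, and $\Be_j$ for the standard basis vectors. The submatrix with rows in $R$ and columns in $A$ is $M_{R,A}$. Logarithms are natural unless a base is shown. Implied constants depend on $C$ and $\ep$ when these are present, and are absolute otherwise.

Section \ref{section:lemmas} contains the anti-concentration estimate that we use. We prove Theorem \ref{theorem:reduction} in Section \ref{section:general} and deduce Theorem \ref{theorem:rows} in Section \ref{section:application}. These three sections are the whole proof of Theorem \ref{theorem:AN}. Theorems \ref{theorem:general} and \ref{theorem:orthogonal} are proved in Section \ref{section:additive}, and Section \ref{section:problems} lists some problems.

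\section{Relation between rank and concentration}\label{section:lemmas}

Estimates of the following kind go back to Hal\'asz \cite{H}. The formulation with disjoint independent sets is that of Ferber, Jain and Zhao \cite[Theorem 1.11]{FJZ}, who treat even $\ell$. We need $\ell=3$ as well, and give the usual Fourier argument (compare \cite[Chapter 7]{TVbook}).

\begin{lemma}\label{lemma:halasz}
Suppose that a real matrix $L$ has $\ell\ge1$ disjoint sets $A_1,\dots,A_\ell$ of $r$ columns each, and that each of these sets is linearly independent. Then
$$\rho(L)\le\left(\frac{2}{\pi\ell}\right)^{r/2}.$$
\end{lemma}

\begin{proof}(of Lemma \ref{lemma:halasz})
The additive group generated by the columns is isomorphic to some $\Z^d$, so we may regard the columns as vectors $\Bv_j\in\Z^d$. Let $\theta$ be uniform on $(\R/\Z)^d$. For any $\Ba\in\Z^d$, Fourier inversion and H\"older's inequality give
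$$\P\Big(\sum_jx_j\Bv_j=\Ba\Big)\le\E_\theta\prod_j|\cos(2\pi\theta\cdot\Bv_j)|\le\prod_{s=1}^\ell\Big(\E_\theta\prod_{j\in A_s}|\cos(2\pi\theta\cdot\Bv_j)|^\ell\Big)^{1/\ell}.$$
The vectors $\Bv_j$, $j\in A_s$, satisfy no non-trivial integer relation. Hence the law of $(\theta\cdot\Bv_j)_{j\in A_s}$ has no non-trivial Fourier coefficients, that is, it is uniform on $(\R/\Z)^r$. The right-hand side therefore equals $\gamma^r$, where
\[
\gamma=\frac1\pi\int_{-\pi/2}^{\pi/2}\cos^\ell u\,du\le\frac1\pi\int_{\R}e^{-\ell u^2/2}\,du=\sqrt{\frac{2}{\pi\ell}}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:delete}
If $\ell,r$ are positive integers and $\rho(L)>\ell^{-r/2}$, then one can delete fewer than $\ell r$ columns of $L$ so that the rest have rank less than $r$.
\end{corollary}

\begin{proof}(of Corollary \ref{cor:delete})
Delete $r$ linearly independent columns, and repeat for as long as possible. By Lemma \ref{lemma:halasz} this happens fewer than $\ell$ times.
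\end{proof}

\section{General matrices: proof of Theorem \ref{theorem:reduction}}\label{section:general}

Choose a set $R$ of $t$ rows and two disjoint sets $A,B$ of $t$ columns each, such that $M_{R,A}$ and $M_{R,B}$ are both invertible and $t\ge0$ is as large as possible.

\begin{claim}\label{claim:small}
We have $2^{-t}\ge s_0(M)^9$.
\end{claim}

\begin{proof}(of Claim \ref{claim:small})
We may assume $t\ge1$. The matrix $L=(M_{R,[n]}\ \ {-I_t})$ has three disjoint independent sets of $t$ columns, namely $A$, $B$ and the last $t$ columns. Let $\By\in\CC_t$ be uniform and independent of $\Bx$. By Lemma \ref{lemma:halasz},
$$s_0(M)\le\P(M_{R,[n]}\Bx\in\CC_t)=2^t\,\P(M_{R,[n]}\Bx-\By=\0)\le2^t\rho(L)\le\left(\frac{8}{3\pi}\right)^{t/2}.$$
Finally, $(8/3\pi)^{9/2}<1/2$.
\end{proof}

Let $H\subset\R^n$ be the span of the rows $\row_i(M)$, $i\in R$, and the vectors $\Be_j$, $j\in A\cup B$.

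\begin{claim}\label{claim:rows}
Every row of $M$ has the form $\row_i(M)=\Bh_i+c_i\Be_{j(i)}$, with $\Bh_i\in H$, $c_i\in\R$ and $j(i)\in[n]$.
\end{claim}

\begin{proof}(of Claim \ref{claim:rows})
Suppose that row $i$ does not, so that in particular $i\notin R$. By subtracting from $\row_i(M)$ suitable combinations of the rows in $R$, we obtain a vector $\Bu$ that vanishes on $A$ and a vector $\Bv$ that vanishes on $B$. Both are congruent to $\row_i(M)$ modulo $H$, so each has at least two non-zero entries outside $A\cup B$. We can therefore pick distinct $a,b\notin A\cup B$ with $u_a\neq0$ and $v_b\neq0$.

Replacing row $i$ by $\Bu$ is a row operation that makes $M_{R\cup\{i\},A\cup\{a\}}$ block triangular, with diagonal blocks $M_{R,A}$ and $u_a$. So this matrix is invertible, and likewise $M_{R\cup\{i\},B\cup\{b\}}$ is invertible. This contradicts the maximality of $t$.
\end{proof}

We now define $F\in\CF$ by
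$$\row_i(F):=\begin{cases}c_i\Be_{j(i)}&\text{if }|c_i|=1,\\ \0&\text{otherwise.}\end{cases}$$
Label each $\Bx\in\CC_n$ such that $M\Bx\in\CC_n$ by the $3t$ signs $(M\Bx)_i$, $i\in R$, and $x_j$, $j\in A\cup B$. Let $S$ be the set of points with the most popular label. By Claim \ref{claim:small},
$$2^{-n}|S|\ge2^{-3t}s_0(M)\ge s_0(M)^{28}.$$
If $\Bz$ is the difference of two points of $S$, then $\Bz$ is orthogonal to $H$, and so
$$(M\Bz)_i=c_iz_{j(i)}\qquad(1\le i\le n).$$
Both $(M\Bz)_i$ and $z_{j(i)}$ belong to $\{-2,0,2\}$, so $(M\Bz)_i=0$ whenever $|c_i|\ne1$. Hence $M\Bz=F\Bz$. In other words, $(M-F)\Bx$ is constant on $S$, which gives $\rho(M-F)\ge s_0(M)^{28}$. The bound on the rank is the case $\ell=1$ of Lemma \ref{lemma:halasz}. \qed

\section{Application: proof of Theorem \ref{theorem:rows}}\label{section:application}

We first observe that when $M$ is orthogonal, most of $F$ is a signed permutation.

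\begin{lemma}\label{lemma:matching}
Let $M\in\O(n)$, let $F\in\CF$ be $n\times n$, and suppose that the columns of $M-F$ outside a set $J$ have rank at most $r$. Let $T$ be the set of $j\notin J$ for which $\col_j(F)$ has exactly one non-zero entry. Then $|T|\ge n-2|J|-2r$, and these entries lie in distinct rows $i(j)$, $j\in T$.
\end{lemma}

\begin{proof}(of Lemma \ref{lemma:matching})
The columns of $M$ are independent, so $\col_j(F)=\0$ for at most $r$ indices $j\notin J$. Thus at least $n-|J|-r$ columns of $F$ outside $J$ are non-zero. As $F$ has at most $n$ non-zero entries, at most $|J|+r$ of these columns contain more than one. The rows $i(j)$ are distinct because $F\in\CF$.
\end{proof}

\begin{proof}(of Theorem \ref{theorem:rows})
Take $F$ from Theorem \ref{theorem:reduction}, and set
$$r:=1+\left\lfloor56\,\frac{\log(1/s_0(M))}{\log k}\right\rfloor,$$
so that $\rho(M-F)>k^{-r/2}$. By Corollary \ref{cor:delete}, $M-F$ has rank at most $r$ outside a set $J$ of at most $kr$ columns. Let $T$ be as in Lemma \ref{lemma:matching}.

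Both $M_{[n],T}$ and $F_{[n],T}$ have orthonormal columns. Their difference thus has operator norm at most $2$ and rank at most $r$, so the sum of the squares of its entries is at most $4r$. Consequently
$$\sum_{j\in T}2\big(1-|m_{i(j)j}|\big)\le\sum_{j\in T}\|\col_j(M)-\col_j(F)\|_2^2\le4r.$$
The terms on the left are non-negative, so $|m_{i(j)j}|<1-1/k$ for at most $2kr$ indices $j\in T$. The number of exceptional rows is therefore at most
\[
(n-|T|)+2kr\le2kr+2r+2kr\le5kr.\qedhere
\]
\end{proof}

\section{Additive structure: proofs of Theorems \ref{theorem:general} and \ref{theorem:orthogonal}}\label{section:additive}

The form of the inverse Littlewood--Offord theorem \cite{TV} that we need is the following.

\begin{theorem}[Tao--Vu]\label{theorem:inverse}
Fix $C>0$ and $0<\ep<1$. If a real matrix $L$ with columns $\Bv_1,\dots,\Bv_n$ satisfies $\rho(L)\ge n^{-C}$, then all but $O(n^{1-\ep})$ of the $\Bv_j$ lie in a proper symmetric GAP of rank $O(1)$ and size $n^{O(1)}$.
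\end{theorem}

Following the plan of Nguyen and Vu \cite{NgV}, we first bound an iterated sumset and then find a progression. For the first step we track the $\ell^2$ norm of a distribution, in the spirit of Tao \cite{T}. The second step is a variant of the greedy selection of dissociated vectors in \cite{TV}.

\begin{lemma}\label{lemma:sums}
Let $\rho=\rho(L)$ and let $h\ge1$ be an integer. There is a set $J\subset[n]$ with $|J|\le8h^2\log(1/\rho)$ such that the sums of at most $h$ of the vectors $\Bv_j$, $j\notin J$, with repetitions allowed, take at most $2\rho^{-2}$ values.
\end{lemma}

\begin{proof}(of Lemma \ref{lemma:sums})
For $J\subset[n]$, let $p_J$ be the probability mass function of $\sum_{j\in J}\frac{1+x_j}{2}\Bv_j$. Conditioning on the other signs shows that $\|p_J\|_2\ge\max p_J\ge\rho$. Put $\eta=1/(4h^2)$, choose $J$ to minimize $(1-\eta)^{-|J|}\|p_J\|_2^2$, and write $p=p_J$. Comparison with the empty set gives $e^{\eta|J|}\rho^2\le1$, which is the bound on $|J|$.

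Let $\tau_{\Bb}$ denote translation by $\Bb$. For $j\notin J$ we have $p_{J\cup\{j\}}=(p+\tau_{\Bv_j}p)/2$. By the parallelogram law and minimality,
$$\|p-\tau_{\Bv_j}p\|_2^2=4\|p\|_2^2-4\|p_{J\cup\{j\}}\|_2^2\le4\eta\|p\|_2^2=\|p\|_2^2/h^2.$$
If $\Bb$ is a sum of at most $h$ such vectors, the triangle inequality gives $\|p-\tau_{\Bb}p\|_2\le\|p\|_2$, and so $\langle p,\tau_{\Bb}p\rangle\ge\|p\|_2^2/2\ge\rho^2/2$. The numbers $\langle p,\tau_{\Bb}p\rangle$ are non-negative and their sum over all $\Bb$ is $1$, so the lemma follows.
\end{proof}

\begin{proof}(of Theorem \ref{theorem:inverse})
We may assume $n\ge2$. Set
$$N:=2n^{2C},\qquad q:=\lceil n^{(1-\ep)/3}\rceil,\qquad h:=q\lceil\log_2(2N)\rceil.$$
Lemma \ref{lemma:sums} gives a set $J$ of size $O(q^2\log^3n)=O(n^{1-\ep})$. Let $V=\{\Bv_j:j\notin J\}$.

{\bf Step 1.} We choose $\Bw_1,\Bw_2,\ldots\in V$ and integers $2\le q_1,q_2,\ldots\le q$ greedily. Once $i$ pairs have been chosen, write
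$$N_i:=q_1\cdots q_i,\qquad\Delta_i:=\Big\{\sum_{l\le i}a_l\Bw_l:\ a_l\in\Z,\ |a_l|<q_l\Big\},$$
so that $N_0=1$ and $\Delta_0=\{\0\}$. If $V\subset\Delta_i$, we stop. Otherwise we take $\Bw_{i+1}\in V\setminus\Delta_i$, and let $q_{i+1}\le q$ be the largest integer such that $a\Bw_{i+1}\notin\Delta_i$ for all integers $1\le a<q_{i+1}$.

By construction, the $N_i$ sums $\sum_{l\le i}a_l\Bw_l$ with $0\le a_l<q_l$ are distinct. As long as $i\le\log_2(2N)$, they have at most $h$ terms each, and Lemma \ref{lemma:sums} gives $2^i\le N_i\le N$. Hence $i$ never reaches $\lfloor\log_2(2N)\rfloor$, and the process stops at some $s$ with $V\subset\Delta_s$ and $N_s\le N$.

{\bf Step 2.} Let $\Bg_1,\dots,\Bg_r$ be those $\Bw_i$ for which $q_i=q$. Since $q^r\le N$, we have $r=O(1)$. Write $Q(X)=\{\sum_lk_l\Bg_l:k_l\in\Z,\ |k_l|\le X\}$. We show by induction on $i$ that
\begin{equation}\label{eqn:denominator}
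N_i\Bb\in Q(N_i^2)\qquad\text{for all }\Bb\in\Delta_i.
\end{equation}
The case $i=0$ is clear. For $i\ge1$, we first note that $N_i\Bw_i\in Q(q_iN_{i-1}^2)$. Indeed, if $q_i=q$ then $\Bw_i$ is a generator. If $q_i<q$ then $q_i\Bw_i\in\Delta_{i-1}$ by the choice of $q_i$, and the induction hypothesis applies. Now write $\Bb=\Bb'+a\Bw_i$ with $\Bb'\in\Delta_{i-1}$ and $|a|<q_i$. Then
$$N_i\Bb=q_i(N_{i-1}\Bb')+a(N_i\Bw_i)\in Q\big(q_iN_{i-1}^2+(q_i-1)q_iN_{i-1}^2\big)=Q(N_i^2).$$
This proves \eqref{eqn:denominator}. So $V$ lies in the GAP with generators $\Bg_l/N_s$ and coefficients bounded by $N_s^2\le N^2$.

{\bf Step 3.} Properness is obtained by a standard rank reduction. If a GAP with generators $\Bg_1,\dots,\Bg_r$ and coefficients bounded by $X$ is not proper, there is an integer relation $\sum_la_l\Bg_l=\0$ with $|a_l|\le2X$ and, say, $a_r\ne0$. Then
$$\sum_{l\le r}k_l\Bg_l=\sum_{l<r}(k_la_r-k_ra_l)\frac{\Bg_l}{a_r},$$
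so the GAP is contained in one of rank $r-1$ with coefficients bounded by $4X^2$. After at most $r=O(1)$ such steps we reach a proper GAP of size $n^{O(1)}$.
\end{proof}

\begin{proof}(of Theorem \ref{theorem:general})
Theorem \ref{theorem:reduction} gives $F\in\CF$ with $\rho(M-F)\ge n^{-28C}$. Apply Theorem \ref{theorem:inverse} to $M-F$, and let $J$ be the set of exceptional columns. Deleting these columns from $M$, $M-F$ and $F$ leaves the required $M'$, $M''$ and $F'$.
\end{proof}

\begin{proof}(of Theorem \ref{theorem:orthogonal})
Let $F$ and $J$ be as in the previous proof, and let $r'$ be the rank of the GAP. The columns of $M-F$ outside $J$ have rank at most $r'$. We keep only the set $T$ of columns given by Lemma \ref{lemma:matching}, so that $n_2=|T|=n-O(n^{1-\ep})$. Put $r=2r'$, and give the GAP rank $r$ by adding $r'$ generators with $K_i=0$. We may assume that $n$ is large, so that $n_2\ge r$.

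After permuting rows, the first $n_2$ rows of $M'$ form a matrix $L+\Sigma$, where $\Sigma$ is a diagonal matrix of signs and $\rank(L)\le r'$. Choose an $r$-dimensional subspace $W\subset\R^{n_2}$ that contains all the rows and all the columns of $L$. Some $r$ coordinates parametrize $W$. By applying one permutation to both rows and columns, which keeps $\Sigma$ diagonal, we may assume that they are the first $r$. Then there is a matrix $G=\binom{I_r}{D}$ such that $\Bw=G(w_1,\dots,w_r)^\top$ for every $\Bw\in W$.

Applied to the columns of $L$, this gives $L=GX$, where $X$ consists of the first $r$ rows of $L$. Applied to the rows of $X$, it gives $X=UG^\top$, where $U$ is the top left $r\times r$ corner of $L$. Hence $L=GUG^\top$, which is the stated form.
\end{proof}

\section{Open problems}\label{section:problems}

We have made no attempt to optimize the exponent $28$ in Theorem \ref{theorem:reduction}. If one row of $I_3$ is replaced by $(1,1,1)$, then $s_0(M)=3/4$, while $\rho(M-F)\le1/2$ for every $F\in\CF$. The best exponent is thus at least $\log2/\log(4/3)>2.4$, and it would be interesting to determine it.

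The argument of Section \ref{section:general} relies on the fact that each coordinate of $M\Bx$ takes one of two exact values. For this reason it does not settle two other problems raised in \cite{AN}: the complex case, where the condition is $|(M\Bx)_i|=1$, and the case in which $M\Bx$ is only required to be close to $\CC_n$.

\end{document}
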